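\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\p}{\mathfrak p}
\newcommand{\f}{\mathfrak f}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\ord}{ord}

\title{The curves of Reichardt--Lind and of Schinzel\\ over almost all abelian extensions}
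\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $C$ be the Reichardt--Lind curve, the smooth projective model of $2y^2=w^4-17$, and let $X$ be Schinzel's plane quartic $x^4-17z^4=2(y^2+4z^2)^2$, which is a double cover of $C$. Both violate the Hasse principle over $\Q$. For $V=C$ or $V=X$, Wittenberg \cite{wit} proved that the fundamental exact sequence
\begin{equation}\label{eq:fund}\tag{$*$}
1\longrightarrow \pi_1(V_{\overline K})\longrightarrow \pi_1(V_K)\longrightarrow \Gal(\overline K/K)\longrightarrow 1
\end{equation}
does not split when $K=\Q$. A corestriction argument carries this over to number fields of odd degree. In even degree his Brauer class no longer obstructs, and the sequence may well split: $X$ has the point $[\sqrt7:0:1]$. We show that among abelian extensions this almost never happens.

\begin{theorem}\label{th:main}
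Let $k$ be a number field of odd degree and $G$ a finite abelian group. There is a $\delta>0$ with the following property. Among the Galois extensions $K/k$ with group $G$ and conductor of norm at most $B$, the proportion of those over which the sequence \eqref{eq:fund} of the Schinzel curve splits is $O((\log B)^{-\delta})$. The same is true of the Reichardt--Lind curve if $G$ has no element of order $8$.
\end{theorem}

Wittenberg's theorem is the case $k=\Q$, $G=0$. Theorem~\ref{th:main} implies that Grothendieck's section conjecture holds for the Schinzel curve over $100\%$ of the abelian number fields with any given Galois group. No hypothesis on ranks or on Tate--Shafarevich groups is made. In general one cannot save more than a power of $\log B$, since the biquadratic fields containing $\sqrt7$ already make up a proportion $\gg(\log B)^{-2}$. For fields that need not be abelian we have a local criterion.

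\begin{theorem}\label{th:ram}
For every $n\geq1$ there is a set of primes $q$ of positive density such that the sequence \eqref{eq:fund} of the Schinzel curve splits over no number field of degree $n$ that is totally ramified at~$q$. If $5\nmid n$, one may take $q=41$.
\end{theorem}

The first everywhere locally soluble curves of genus $\geq2$ without a section are due to Harari, Szamuely and Flynn \cite{hs}. By the recent proof of the $p$-adic section conjecture \cite{oai}, combined with \cite{stix}, a Brauer--Manin obstruction now suffices to exclude sections in genus $\geq 2$. This leaves the problem of finding an obstruction over each field $K$, and it does not apply in genus $1$. We use \cite{oai} for Theorem~\ref{th:ram} only. For rational points, the scarcity of fields over which a curve gains points was studied by Mazur and Rubin \cite{mr}. Khawaja and Siksek \cite{ks} conjectured that in genus $\geq2$ these fields have density zero in each degree, and quadratic extensions are treated in \cite{quad}. As far as we know, Theorem~\ref{th:main} for general $G$ is new even for rational points.

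In Section~\ref{sec:crit} we prove a general criterion, valid for torsors under abelian varieties of any dimension over any number field. In Section~\ref{sec:curves} we verify it for the two curves, which gives Theorem~\ref{th:main}. Theorem~\ref{th:ram} is proved in Section~\ref{sec:ram}.

\bigskip
\noindent\textbf{Notation.} We write $\Gamma_K$ for the absolute Galois group of a field $K$, $\Delta_K$ for the absolute discriminant of a number field, $|\f|$ for the norm of an ideal, and $\Div M$ for the maximal divisible subgroup of an abelian group $M$. If $V$ is a torsor under an abelian variety $A$ over a number field $K$, then by \cite[Theorem~1.2]{hs}
\begin{equation}\label{eq:hs}
\text{\eqref{eq:fund} splits}\iff [V]\in\Div H^1(K,A).
\end{equation}
For a number field $k$ and a finite abelian group $G\ne0$, put
\[
\beta=\sum_{g\in G\setminus\{0\}}\frac1{[k(\mu_{\ord g}):k]}\geq1,\qquad \cN(B)=B(\log B)^{\beta-1}.
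\]
The number of Galois extensions of $k$ with group $G$ and conductor of norm $\leq B$ is asymptotic to a positive multiple of $\cN(B)$ (Wood \cite[Theorem~3.1]{wood}).

\section{A criterion for the absence of sections over almost all abelian extensions}\label{sec:crit}

In this section we fix a number field $k$, a torsor $V$ under an abelian variety $A$ over $k$, a finite abelian group $G$ and a prime $\ell$. Let $N$ be the largest power of $\ell$ dividing the exponent of $G$. Let $\Theta\subset H^1(k,A[\ell])$ be the group of classes of cocycles $\theta$ such that
\[
\theta(\sigma)\in(\sigma-1)A[\ell]\quad\text{for all }\sigma\in\Gamma_{k(\mu_N)}.
\]
Our hypothesis is the following.
\begin{itemize}
\item[(H)] The $\ell$-primary component of $[V]$ does not belong to the subgroup of $H^1(k,A)$ generated by $\Div H^1(k,A)$ and the image of $\Theta$.
\end{itemize}

\begin{theorem}\label{th:crit}
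Assume \textup{(H)}. There is a $\delta>0$ such that, among the Galois extensions $K/k$ with group $G$ and conductor of norm $\leq B$, the proportion of those over which \eqref{eq:fund} splits is $O((\log B)^{-\delta})$.
\end{theorem}

For example, $\Theta=0$ if $A$ is an elliptic curve and $N\leq\ell$. Indeed its elements are then inflated from $\Gal(k(A[\ell])/k)$, whose Sylow $\ell$-subgroups are cyclic and fix $\mu_\ell$. So when $G$ has squarefree exponent, the theorem applies to every curve of genus $1$ whose sequence does not split over $k$.

The proof descends from $K$ to $k$ by steps of degree $\ell$. At each step a section produces a cohomology class over the lower field that vanishes at all the newly ramified primes. There are $\gg\log\log B$ such primes. A bound on ranks will show that there are too few candidates for one of them to vanish at all these primes by chance.

\medskip
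\noindent\emph{Proof of Theorem~\ref{th:crit}.}
By \eqref{eq:hs} we may assume $G\neq0$. Put $d=2\dim A$ and $W=A[\ell^\infty]$. For $K/k$ finite, let $D(K)=\Div H^1(K,W)$ and let $r(K)$ be its corank. The group $H^1(K,W)$ maps onto the $\ell$-primary part of $H^1(K,A)$ with divisible kernel. Choose a lift $v\in H^1(k,W)$ of the $\ell$-primary component of $[V]$. We keep the same letters for the images of $v$ and of $\theta\in\Theta$ in $H^1(K,W)$. If \eqref{eq:fund} splits over $K$, then $v\in D(K)$. Hypothesis (H) says that $v+\theta\notin D(k)$ for all $\theta\in\Theta$.

Let $\cO=\Z_\ell[\mu_N]$, with uniformizer $\varpi$ and residue field $\F_\ell$, and let $\cV=V_\ell A\otimes_{\Z_\ell}\cO$. As $\Lambda$ runs over the $\Gamma_k$-stable $\cO$-lattices of $\cV$, the modules $M_\Lambda=(\cV/\Lambda)[\varpi]$ fall into finitely many isomorphism classes. Indeed they have dimension $d$ over $\F_\ell$, and the image of $\Gamma_k$ in $\mathrm{GL}(V_\ell A)$ is topologically finitely generated. Fix a finite Galois extension $L/k$ that contains $\mu_{4\ell\#G}$ and trivializes $A[\ell]$ and all the $M_\Lambda$.

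Fix a finite set $S$ of places of $k$ containing the infinite places, the divisors of $\ell\#G$, the primes of bad reduction of $A$, and the primes at which $L$ or $v$ ramifies. Enlarge $S$ so that the primes above it generate the class group of $L$. If $w$ is a place of $K$ not above $S$, then $H^1(K_w,W)$ is finite and its unramified subgroup is zero. Hence $v$, the elements of $\Theta$ (which vanish on $\Gamma_L$) and the elements of $D(K)$ all vanish in $H^1(K_w,W)$. In particular $r(K)$ is finite.

For $\theta\in\Theta$, let $\Xi(K,\theta)$ be the set of $\xi\in H^1(K,A[\ell])$ whose image in $H^1(K,W)$ lies in $v+\theta+D(K)$. These classes are unramified outside $S$, and the Kummer sequence gives
\begin{equation}\label{eq:xi}
\#\Xi(K,\theta)\leq \ell^{\,r(K)+d}.
\end{equation}
The next proposition is a version, for sections, of the fact that local norms from a tamely ramified extension of degree $\ell$ are divisible by $\ell$. That fact also underlies \cite{mr}.

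\begin{proposition}\label{prop:step}
Let $K'/K$ be cyclic of degree $\ell$, and suppose that $v+\theta\in D(K')$. Then some $\xi\in\Xi(K,\theta)$ vanishes in $H^1(K_w,A[\ell])$ for every place $w$ not above $S$ that ramifies in $K'$.
\end{proposition}

\begin{proof}
Let $I$ be the $\Gamma_K$-module of maps $\Gal(K'/K)\to W$. Let $\iota:W\to I$ be the inclusion of the constant maps and $\Sigma:I\to W$ the sum, so that $\Sigma\iota=\ell$. Under Shapiro's isomorphism $H^1(K,I)=H^1(K',W)$, the map $\iota$ induces restriction. Let $a$ be a cocycle representing $v+\theta$ over $K$. Since $I$ and $D(K')$ are divisible, there is a cocycle $b:\Gamma_K\to I$, with class in $D(K')$, such that $\ell b=\iota a$ as cocycles. Then $\xi=a-\Sigma b$ takes its values in $A[\ell]$, and its class lies in $\Xi(K,\theta)$.

Let $w$ be as in the statement. On $\Gamma_{K_w}$ we have $b=\partial b_0$ for some $b_0\in I$, and $a$ vanishes on inertia. Thus $\ell b_0$ is fixed by inertia. Inertia acts trivially on $W$ and transitively on $\Gal(K'/K)$, so $\ell b_0=\iota a_0$ with $a_0\in W$. It follows that $a=\partial a_0$ and $\xi=\partial(a_0-\Sigma b_0)$ on $\Gamma_{K_w}$. Finally $\ell(a_0-\Sigma b_0)=0$.
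\end{proof}

We now fix the constants of the proof. Put
\[
h=[L:k]\,\#G,\quad n_0=h\ell^{dh},\quad \eta=\frac1{16\,n_0(\#G)^2\log\ell},\quad c_0=d(3+[k:\Q]),\quad \varepsilon=\frac{\eta}{8\beta c_0}.
\]
Choose integers $m$ and $Q$ such that
\begin{equation}\label{eq:mQ}
\min(\ell^{m\eta/3},e^Q)\geq e^2\ell^{8d^2\beta},
\end{equation}
and put $n_1=\max(n_0,[L:k]\ell^{md})$. Implied constants may depend on everything fixed so far. We take $B$ large and set $t=\log\log B$ and $Y=\exp((\log B)^\varepsilon)$.

A \emph{datum} is a finite set $\rho$ of pairs $(\p,g)$, where the primes $\p\notin S$ are distinct, $g\in G\setminus\{0\}$ and $|\p|\equiv1\bmod \ord g$. Its norm $|\rho|$ is the product of the $|\p|$. For each $\p\notin S$, fix an element $\tau_\p$ of an inertia group at $\p$ that generates its tame quotient. The datum of a homomorphism $\varphi:\Gamma_k\to G$ consists of the pairs $(\p,\varphi(\tau_\p))$ with $\varphi(\tau_\p)\ne0$. Its norm is at most that of the conductor. Two homomorphisms with the same datum differ by one that is unramified outside $S$, so each datum comes from $O(1)$ homomorphisms.

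Call a datum \emph{split} if it comes from a surjection whose field $K$ satisfies $v\in D(K)$. In view of Wood's theorem, we must show that $O(\cN(B)e^{-\delta t})$ data of norm $\leq B$ are split.

For an integer $a\geq0$, let $\cP(a,g)$ be the set of primes with
\[
Y(1+1/t)^a<|\p|\leq Y(1+1/t)^{a+1},\qquad |\p|\equiv1\bmod\ord g.
\]
Take a datum $\rho_0$ whose primes have norm $\leq Y$, integers $0\le a_1<\dots<a_s$ and elements $g_1,\dots,g_s$ of $G\setminus\{0\}$. The associated \emph{box} is the set of data
\[
\rho_0\cup\{(\p_1,g_1),\dots,(\p_s,g_s)\},\qquad \p_j\in\cP(a_j,g_j).
\]
Distinct boxes are disjoint. We give each box the uniform probability, so that the $\p_j$ are independent. A box is \emph{typical} if it contains a datum of norm $\leq B$, if $s\leq2\beta t$ and $\#\rho_0\leq2\beta\varepsilon t$, and if each $g\ne0$ occurs at least $t/(4\#G)$ times among the $g_j$. All data in a typical box have norm $\leq e^{2\beta}B$.

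\begin{lemma}\label{lem:box}
The typical boxes contain $O(\cN(B))$ data in all. For some $\delta>0$, they contain all but $O(\cN(B)e^{-\delta t})$ of the data of norm $\leq B$.
\end{lemma}

\begin{proof}
A nonnegative multiplicative function $f$ that is bounded on prime powers satisfies $\sum_{n\leq x}f(n)\ll (x/\log x)\sum_{n\leq x}f(n)/n$ (see \cite[Theorem~01]{ht}). Let $\mathcal A$ be a set of pairs $(\p,g)$ as above with $|\p|\leq B$, and let $\mu(\mathcal A)=\sum_{\mathcal A}1/|\p|$. The set of all such pairs has $\mu=\beta t+O(1)$. Hence, for $z\in\{1/2,1,2\}$,
\[
\sum_{|\rho|\leq B}z^{\#(\rho\cap\mathcal A)}\ll\cN(B)\,e^{(z-1)\mu(\mathcal A)}.
\]
Taking $z=1$ gives the first assertion. Since $\beta\geq1$, it also shows that for squarefree $\f$,
\begin{equation}\label{eq:div}
\#\{\rho:\ |\rho|\leq e^{2\beta}B,\ \text{every }\p\mid\f\text{ occurs in }\rho\}\ll(\#G)^{\#\{\p\mid\f\}}\,\cN(B)/|\f|.
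\end{equation}
Now take $z=2$, first for all pairs and then for the pairs with $|\p|\leq Y$, where $\mu=\beta\varepsilon t+O(1)$. Take $z=1/2$ for the pairs with a given $g$ and $|\p|>Y$, where $\mu\geq t/(2\#G)+O(1)$. As $1/2<\log2<1$, Markov's inequality shows that each of the three numerical conditions defining a typical box fails for $O(\cN(B)e^{-\delta t})$ data.

Finally, a datum that lies in no box involves two primes with $Y<|\p|\leq|\p'|\leq2|\p|$. By \eqref{eq:div} there are $O(\cN(B)/\log Y)=O(\cN(B)e^{-\varepsilon t})$ of these.
\end{proof}

Call a finite set of primes \emph{regular} if the following holds for every Galois extension $F/k$ of degree $\leq n_1$ that contains $L$ and is unramified outside $S$ and this set. For all $a$ and $g$, the Frobenius of a random prime of $\cP(a,g)$ unramified in $F$ is distributed like the conjugacy class, in $\Gal(F/k)$, of a random element of $\Gal(F/k(\mu_{\ord g}))$, up to an error of at most $e^{-Qt}$ on each class. A subset of a regular set is regular. A datum is regular if its set of primes is.

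\begin{lemma}\label{lem:reg}
All but $O(\cN(B)e^{-t})$ data of norm $\leq e^{2\beta}B$ are regular.
\end{lemma}

\begin{proof}
Let $F'\neq k$ be a Galois extension of $k$ of degree $\leq n_1$, unramified outside $S$ and the primes of such a datum. Then $\log\Delta_{F'}\ll\log B$. Suppose that for every such $F'$ and every faithful irreducible character $\psi$ of $\Gal(F'/k)$,
\begin{equation}\label{eq:cheb}
\sum_{|\p|\leq x}\psi(\mathrm{Frob}_\p)\ll\frac{x}{\log x}\,e^{-(Q+1)t}\qquad(x\geq Y).
\end{equation}
Then the datum is regular, by orthogonality of characters and the prime ideal theorem. Passing to our short intervals only loses a factor $t$.

If $\Delta_{F'}\leq(\log B)^{2n_1}$, then $\Delta_{F'}$ is bounded by a fixed power of $\log x$, and the sum is $O_c(x(\log x)^{-c})$ for every $c$. This is the effective Chebotarev theorem \cite{lo}, the exceptional zero being controlled by Stark's reduction to quadratic fields \cite{stark} and by Siegel's theorem. So \eqref{eq:cheb} holds in this case.

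For larger fields we use a theorem of Lemke Oliver and Smith \cite[Definition~1.8 and Theorem~1.9]{ls}. It gives constants $c,c'>0$ such that the sum is at most $(x/\log x)\exp(-c\sqrt{\log x})$ in absolute value for all $x\geq(\log\Delta_{F'})^{c'}$, unless $F'$ belongs to an exceptional set containing $O(\Delta^{1/(4n_1)})$ fields of discriminant $\leq\Delta$, for every $\Delta$.

Thus an irregular datum yields an exceptional $F'$ with $\Delta_{F'}>(\log B)^{2n_1}$. Let $\f$ be the product of the primes outside $S$ that ramify in $F'$. Then $\Delta_{F'}\ll|\f|^{n_1}$. Hence $|\f|\gg(\log B)^2$, and there are $O(2^{j/4})$ possible $\f$ of norm $\leq2^j$. The right side of \eqref{eq:div} is $O(\cN(B)|\f|^{-3/4})$. Summing over dyadic ranges proves the lemma.
\end{proof}

It now suffices to prove that in every typical box, a datum is regular and split with probability $O(e^{-\delta t})$. Call a datum \emph{heavy} if it comes from a homomorphism whose field contains an $\ell$-extension $K$ of $k$ with $r(K)>\eta t\,\#G$.

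\begin{proposition}\label{prop:rank}
In a typical box, a datum is regular and heavy with probability $O(e^{-t})$.
\end{proposition}

The idea of controlling high moments of Selmer groups by the Tamagawa ratios of submodules comes from Smith \cite{smith}, who obtains much finer results for twists of prime order; see also \cite{kos}. We need characters of any $\ell$-power order, but only a weak bound.

\begin{proof}
\emph{Choice of a lattice.} Consider a heavy datum of the box, with field $K$. For a character $\chi:\Gal(K/k)\to\mu_N$ and a lattice $\Lambda$, put $W_\Lambda=(\cV/\Lambda)(\chi)$. The $\cO$-corank $r_\chi$ of $\Div H^1(k,W_\Lambda)$ is invariant under isogeny, so it does not depend on $\Lambda$. By Shapiro's lemma $r(K)=\sum_\chi r_\chi$. Fix $\chi$ with $r_\chi>\eta t$.

For $\p\notin S$, no eigenvalue of Frobenius on $\cV$ is a root of unity. Hence $H^1(k_\p,W_\Lambda)$ is finite, and the order of $H^0(k_\p,W_\Lambda)$ is bounded independently of $\Lambda$. Choose $\Lambda$ so that $\prod_{j=1}^s\#H^0(k_{\p_j},W_\Lambda)$ is maximal. Since $\chi\equiv1\bmod\varpi$, the module $M=W_\Lambda[\varpi]$ is $M_\Lambda$. Put
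\[
\cL_j=\Ker\bigl(H^1(k_{\p_j},M)\to H^1(k_{\p_j},W_\Lambda)\bigr).
\]
For a $\Gamma_k$-submodule $P\subset M^m$, let $\cL_j(P)\subset H^1(k_{\p_j},P)$ be the inverse image of $\cL_j^m$. It is the cokernel of $H^0(k_{\p_j},W_\Lambda^m)\to H^0(k_{\p_j},W_\Lambda^m/P)$. Moreover $W_\Lambda^m/P$ has a filtration with $m$ graded pieces, each of the form $W_{\Lambda'}$. The maximality of $\Lambda$ therefore gives
\begin{equation}\label{eq:tam}
\prod_{j=1}^s\frac{\#\cL_j(P)}{\#H^0(k_{\p_j},P)}=\prod_{j=1}^s\frac{\#H^0(k_{\p_j},W_\Lambda^m/P)}{\#H^0(k_{\p_j},W_\Lambda^m)}\leq1 .
\end{equation}

\emph{A large dual Selmer group.} Let $S_0$ consist of $S$ and the primes of $\rho_0$. Let $Z$ be the space of cocycles $c:\Gamma_k\to M$ such that:
\begin{itemize}
\item[(a)] $c$ is unramified outside $S_0\cup\{\p_1,\dots,\p_s\}$, and its class at $\p_j$ lies in $\cL_j$ for each $j$;
\item[(b)] $c$ vanishes on a chosen decomposition group at each place of $S_0$, and on a chosen set of representatives of $\Gamma_k/\Gamma_L$.
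\end{itemize}
Every element of $\Div H^1(k,W_\Lambda)$ killed by $\varpi$ lifts to a cocycle satisfying (a). By the local Euler characteristic formula, the cocycles of a decomposition group with values in $M$ form a space of dimension $\leq c_0$. So
\[
\dim Z\geq r_\chi-c_0\#S_0-d[L:k]\geq\eta t/2 .
\]

View $c\in Z^m$ as a cocycle with values in $M^m$. Its restriction to $\Gamma_L$ is a homomorphism, whose image $P$ is a $\Gamma_k$-submodule. By (b), all the values of $c$ lie in $P$, and the places above $S_0$ split in the extension of $L$ cut out by $c$. Our assumption on the class group of $L$ then shows that the $c(\tau_{\p_j})$ generate $P$ as a $\Gamma_k$-module. Choose $R\subset\{1,\dots,s\}$ with $\#R\leq md$ such that those with $j\in R$ already generate it.

There are $O(t^{md})$ possible triples $(P,R,(c(\tau_{\p_j}))_{j\in R})$. Fix one that is shared by $\gg t^{-md}\ell^{m\eta t/2}$ elements of $Z^m$. The differences of these elements have their classes in the Selmer group $\Sel\subset H^1(k,P)$ defined by the following local conditions: zero at $S_0$; the subgroup $\cL_j(P)$ at $\p_j$ for $j\notin R$; unramified everywhere else. Thus $\#\Sel\gg t^{-md}\ell^{m\eta t/2}$.

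Let $P^*=\mathrm{Hom}(P,\mu_\ell)$, and let $\Sel^*\subset H^1(k,P^*)$ be defined by the orthogonal local conditions. The Greenberg--Wiles formula \cite[(8.7.9)]{nsw} and \eqref{eq:tam} give
\[
\frac{\#\Sel}{\#\Sel^*}\leq\#P\prod_{j\notin R}\frac{\#\cL_j(P)}{\#H^0(k_{\p_j},P)}\leq(\#P)^{1+\#R}.
\]
Consequently
\begin{equation}\label{eq:big}
\#\Sel^*\geq\ell^{m\eta t/3}.
\end{equation}

\emph{Reciprocity.} Take one $c$ with the chosen triple. For $j\in R$, let $\sigma_j$ be a Frobenius element in the decomposition group containing $\tau_{\p_j}$. The local pairing with $c$ is a linear form on $H^1_{\mathrm{nr}}(k_{\p_j},P^*)=P^*/(\sigma_j-1)P^*$. We regard it as a form $\lambda_j:P^*\to\F_\ell$. Up to an isomorphism $\mu_\ell\simeq\F_\ell$, it is evaluation at $c(\tau_{\p_j})$. By the choice of $R$,
\begin{equation}\label{eq:gen}
\textstyle\bigcap_{j\in R}\Ker\lambda_j\ \text{ contains no nonzero $\Gamma_k$-submodule of $P^*$.}
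\end{equation}
For $c'\in\Sel^*$, the local invariants of $c\smile c'$ vanish away from the $\p_j$ with $j\in R$. By the reciprocity law,
\begin{equation}\label{eq:rec}
\lambda_j\sigma_j=\lambda_j\ \ (j\in R),\qquad\sum_{j\in R}\lambda_j(c'(\sigma_j))=0\ \ \text{ for all }c'\in\Sel^*.
\end{equation}

\emph{The probability.} We now bound the chance that all this happens. Choose $M$, $P$ and $R$; there are $O(t^{md})$ ways. Condition on the $\p_j$ with $j\notin R$. We may assume that together with the primes of $\rho_0$ they form a regular set. Next choose arbitrary subspaces $\cL_j\subset H^1(k_{\p_j},M)$ for $j\notin R$. Each ambient space has dimension $\leq2d$, so there are at most $\ell^{4d^2s}\leq\ell^{8d^2\beta t}$ choices, a bound independent of $m$. The group $\Sel^*$ is now determined, and we may assume \eqref{eq:big}.

For $j\in R$, draw $\p_j$ at random and let $\sigma_j$ be a random conjugate of a Frobenius element at $\p_j$. Conditions \eqref{eq:gen} and \eqref{eq:rec} are preserved when one pair $(\sigma_j,\lambda_j)$ is replaced by $(\gamma\sigma_j\gamma^{-1},\lambda_j\gamma^{-1})$. It is therefore enough to bound the probability of \eqref{eq:rec} for each of the $O(1)$ families $(\lambda_j)$ satisfying \eqref{eq:gen}. By orthogonality and independence, this probability is
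\[
\frac1{\#\Sel^*}\sum_{c'\in\Sel^*}\ \prod_{j\in R}\mathbf E\bigl(f_{j,c'}(\sigma_j)\bigr),\qquad
f_{j,c'}(\sigma)=\mathbf 1_{\lambda_j\sigma=\lambda_j}\,e^{2\pi i\lambda_j(c'(\sigma))/\ell}.
\]
Only $O(1)$ classes $c'$ vanish on $\Gamma_L$. For any other $c'$, the group $c'(\Gamma_L)$ is a nonzero submodule of $P^*$, so some $\lambda_j$ does not vanish on it. Then $f_{j,c'}$ has mean zero on every coset of $\Gamma_L$. This function factors through the Galois group over $k$ of the extension of $L$ cut out by $c'$. That field has degree $\leq n_1$ over $k$ and is unramified outside $S_0$ and the primes on which we conditioned. By regularity $\mathbf E(f_{j,c'}(\sigma_j))=O(e^{-Qt})$.

Altogether the probability is $O\bigl(t^{md}\ell^{8d^2\beta t}(\ell^{-m\eta t/3}+e^{-Qt})\bigr)$, which is $O(e^{-t})$ by \eqref{eq:mQ}.
\end{proof}

Choose subgroups $G=G_0\supset G_1\supset\dots\supset G_u$, each of index $\ell$ in the previous one, with $\ell\nmid\#G_u$. For $i<u$, choose $\gamma_i\in G_i\setminus G_{i+1}$ of order dividing $N$. If $\varphi:\Gamma_k\to G$ has its datum in a typical box, let $K_i$ be the field of $\varphi\bmod G_i$. The inertia groups outside $S$ generate $\Gal(K_i/k)$, so $K_i\cap L=k$.

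Call a datum \emph{$i$-degenerate} if it comes from a $\varphi$ with $r(K_i)\leq\eta t\,\#G$ for which there are $\theta\in\Theta$ and $\xi\in\Xi(K_i,\theta)$ with the following two properties: $\xi$ is not the restriction of an element of $\Theta$, and $\xi$ vanishes at all places above the $\p_j$ with $g_j=\gamma_i$.

\begin{proposition}\label{prop:deg}
In a typical box, a datum is regular and $i$-degenerate with probability $O(e^{-t/(16n_0\#G)})$.
\end{proposition}

\begin{proof}
Condition on the $\p_j$ with $g_j\neq\gamma_i$. We may assume that together with the primes of $\rho_0$ they form a regular set. As $\gamma_i\in G_i$, this leaves $O(1)$ possibilities for $K_i$, all unramified outside $S$ and this set. The group $\Theta$ is finite, so by \eqref{eq:xi} there are $O(\ell^{\eta t\#G})=O(e^{t/(16n_0\#G)})$ possibilities for $\xi$. Fix one that does not come from $\Theta$.

There is a $\sigma\in\Gamma_{K_i(\mu_N)}$ with $\xi(\sigma)\notin(\sigma-1)A[\ell]$. Otherwise $\xi$ would vanish on $\Gamma_{LK_i}$. It would then be inflated from $\Gal(LK_i/K_i)=\Gal(L/k)$, and the corresponding class over $k$ would lie in $\Theta$.

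Let $F$ be the Galois closure over $k$ of the extension of $LK_i$ cut out by $\xi$. It has degree $\leq n_0$ over $k$, and it is unramified outside $S$ and our regular set. If the Frobenius class of $\p_j$ in $\Gal(F/k)$ is that of $\sigma$, then $\xi$ is nonzero at some place above $\p_j$. Since $\sigma$ fixes $\mu_N$, this happens with probability $\geq1/(2n_0)$ for each $j$ with $g_j=\gamma_i$. There are at least $t/(4\#G)$ such $j$, and the events are independent. So $\xi$ vanishes above all these primes with probability at most $e^{-t/(8n_0\#G)}$. Summing over $\xi$ gives the result.
\end{proof}

We can now finish the proof of Theorem~\ref{th:crit}. By Propositions~\ref{prop:rank} and~\ref{prop:deg}, it suffices to show that a datum of a typical box is not split if it is neither heavy nor $i$-degenerate for any $i$. Suppose that it is split, with field $K$. As $[K:K_u]$ is prime to $\ell$, corestriction gives $v\in D(K_u)$.

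Assume that $v+\theta\in D(K_{i+1})$ for some $\theta\in\Theta$. The places above the $\p_j$ with $g_j=\gamma_i$ ramify in $K_{i+1}/K_i$. By Proposition~\ref{prop:step}, some $\xi\in\Xi(K_i,\theta)$ vanishes at all of them. The datum is neither heavy nor $i$-degenerate, so $\xi$ is the restriction of some $\theta'\in\Theta$. This means that $v+\theta-\theta'\in D(K_i)$. By descending induction $v+\theta\in D(k)$ for some $\theta\in\Theta$, contrary to (H).\qed

\section{The curves of Reichardt--Lind and of Schinzel}\label{sec:curves}

Let $k$ have odd degree. We apply Theorem~\ref{th:crit} with $\ell=2$, first to $C$ and then to the torsor $\Pic^1_X$ under the Jacobian $J$ of $X$. A splitting of \eqref{eq:fund} for $X$ induces one for $\Pic^1_X$, so it only remains to verify (H).

The Jacobian of $C$ is $E:y^2=x^3+17x$. Let $T=(0,0)$, and let $\phi:E\to E'$ be the isogeny with kernel $\langle T\rangle$, where $E':y^2=x^3-68x$. For $c\in\Q^*/\Q^{*2}=H^1(\Q,\langle T\rangle)$, write $[c]$ for its image in $H^1(\Q,E)$. Then $[C]=[2]$, by \cite[X.4.9]{sil}. For $c=2$ the next proposition is equivalent to Wittenberg's theorem. We also need $c=-2$, and a classical second descent handles both.

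\begin{proposition}\label{prop:base}
For $c=\pm2$, the class $[c]$ does not lie in $\Div H^1(k,E)$.
\end{proposition}

\begin{proof}
By corestriction we may take $k=\Q$. Suppose that $[c]=2a$ with $a\in\Div H^1(\Q,E)$, and put $b=\phi(a)$. Then $\hat\phi(b)=[c]$ and $2b=\phi([c])=0$. For odd $p$, the $2$-primary part of $H^1(\Q_p,E')$ is finite, so $b$ vanishes at $p$. Lift $b$ to $\alpha\in H^1(\Q,E'[2])$. After changing $\alpha$ by the Kummer class of a point of $E'(\Q)$, we may assume that $\hat\phi(\alpha)=c$ in $H^1(\Q,\langle T\rangle)$.

Let $F=\Q(\sqrt{17})$. Then $H^1(\Q,E'[2])=F^*/F^{*2}$, and $\hat\phi$ induces the norm. At each odd $p$ the class $\alpha$ comes from $E'(\Q_p)$. It therefore has even valuation at all primes not dividing $34$. The group $E'(\Q_{17})/2$ has order $2$, and the Kummer class of $(0,0)$ has norm $-68$, which is not a square in $\Q_{17}$. Since $c$ is a square in $\Q_{17}$, the class $\alpha$ must be trivial at the prime $\sqrt{17}$.

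The field $F$ has class number $1$ and fundamental unit $4+\sqrt{17}$. So, modulo squares,
\[
\alpha=\pm(4+\sqrt{17})^i\Bigl(\frac{3+\sqrt{17}}2\Bigr)^j\Bigl(\frac{3-\sqrt{17}}2\Bigr)^{j'},
\]
and $j+j'$ is odd because the norm is $\pm2$. Modulo $17$, the numbers $-1$, $2$ and $4$ are squares and $3$ is not. Hence $\alpha$ is not a square modulo $\sqrt{17}$, a contradiction.
\end{proof}

Take $V=C$ and suppose $N\leq4$. The group $\Gamma_{k(\mu_4)}$ acts on $E[2]$ through a quotient of order $2$, with invariants $\langle T\rangle$. A cocycle representing an element of $\Theta$ vanishes on the kernel of this action, and it is a coboundary on the cyclic quotient. So its class is inflated from $H^1(k(\mu_4)/k,\langle T\rangle)$. The image of $\Theta$ in $H^1(k,E)$ is therefore contained in $\{0,[-1]\}$, and (H) follows from Proposition~\ref{prop:base}. This proves Theorem~\ref{th:main} for $C$.

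For $X$ the integer $N$ is arbitrary. The double cover $\pi:X\to C$, given by $[x:y:z]\mapsto(x/z,\,y^2/z^2+4)$, induces a map $\pi_*:J\to E$ that sends $[\Pic^1_X]$ to $[C]$. By Proposition~\ref{prop:base}, hypothesis (H) for $\Pic^1_X$ follows from the next statement.

\begin{proposition}\label{prop:theta}
For $A=J$ and any $N$, the map $\pi_*:H^1(k,J[2])\to H^1(k,E[2])$ kills $\Theta$.
\end{proposition}

\begin{proof}
The equation of $X$ can be written in three ways:
\[
x^4=2y^4+16y^2z^2+49z^4,\qquad x^4-17z^4=2(y^2+4z^2)^2,\qquad 49x^4-34y^4=(8y^2+49z^2)^2.
\]
They exhibit three sets of four bitangents:
\[
\Omega_1=\{y=\alpha z:\ 2\alpha^4+16\alpha^2+49=0\},\quad\Omega_2=\{x=\alpha z:\ \alpha^4=17\},\quad\Omega_3=\{x=\alpha y:\ 49\alpha^4=34\}.
\]
Let $\Omega$ be their union, and let $\omega\mapsto-\omega$ be the involution that changes the sign of $\alpha$. The line $\omega$ cuts out a divisor $2D_\omega$ on $X$. For $\omega\ne\omega'$, the class $D_\omega-D_{\omega'}\in J[2]$ is nonzero, since $X$ is not hyperelliptic.

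\begin{lemma}\label{lem:bit}
The class $\kappa=D_\omega-D_{-\omega}$ does not depend on $\omega\in\Omega$. If $\omega_i,\omega_i'\in\Omega_i$ and $\omega_i'\neq\pm\omega_i$ for $i=1,2,3$, then $\sum_i(D_{\omega_i}-D_{\omega_i'})\in\{0,\kappa\}$.
\end{lemma}

\begin{proof}
We work over $\overline\Q$ and identify $J[2]$ with the group of functions on $X$ with even divisor, modulo squares. The map $[x^2:y^2:z^2]$ sends $X$ onto the conic $\mathcal Q:u_1^2=2u_2^2+16u_2u_3+49u_3^2$. The product of the equations of $\omega$ and $-\omega$ is the pullback of the equation of a tangent to $\mathcal Q$. The quotient of the equations of two tangents is a square on $\mathcal Q$. This proves the first assertion.

Let $C_1,C_2,C_3$ be the double covers of $\mathcal Q$ obtained by adjoining $y/z$, $x/z$, $x/y$; thus $C_2=C$. They have genus $1$, and $X\to C_i$ is a ramified double cover. So $\Pic(C_i)[2]$ injects into $J[2]$; call its image $H_i$. By the three equations above, the adjoined function has degree $2$ on $C_i$ and is branched at the four values $\alpha$ attached to $\Omega_i$. Hence $H_i=\{D_\omega-D_{\omega'}:\omega,\omega'\in\Omega_i\}$.

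Let $b_i,b_i'$ be the two points of $\mathcal Q$ where $u_i=0$. Write $\langle b-b'\rangle\in J[2]$ for the class of a function on $\mathcal Q$ with divisor $b-b'$. As $u_i/u_j$ is a square on $X$, the class $\kappa'=\langle b_i-b_i'\rangle$ does not depend on $i$. The cover $C_i\to\mathcal Q$ is branched at the four points $b_j,b'_j$ with $j\ne i$. Therefore $\kappa'$ is a nonzero element of each $H_i$, and the three groups $H_i/\{0,\kappa'\}$, of order $2$, are generated by $\langle b_2-b_3\rangle$, $\langle b_3-b_1\rangle$ and $\langle b_1-b_2\rangle$. These three nonzero elements of $J[2]/\{0,\kappa'\}$ have sum zero, so they are distinct. It follows that $H_1\cap H_2=\{0,\kappa'\}$, whence $\kappa=\kappa'$. Since $D_{\omega_i}-D_{\omega_i'}$ lies in $H_i\setminus\{0,\kappa\}$, the second assertion follows.
\end{proof}

Consider the $\Gamma_k$-module of maps $\Omega\to\F_2$ modulo constants. Let $M_0$ be the submodule of maps that factor through the six-element set $\Omega/\pm$ and have sum zero over this set. It has dimension $4$. Using the Weil pairing $e_2$, with values in $\F_2$, attach to $P\in J[2]$ the map
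\[
f_P:\omega\mapsto e_2(P,D_\omega-D_{\omega_0}).
\]
Modulo constants it does not depend on $\omega_0$, so $P\mapsto f_P$ is equivariant. Let $M$ be generated by $M_0$ and the $f_P$. By Lemma~\ref{lem:bit}, for $f\in M$ the value $\epsilon(f)=f(\omega)+f(-\omega)$ is independent of $\omega$, and $\Ker\epsilon=M_0$. As $\epsilon(f_P)=e_2(P,\kappa)$ and $\kappa\ne0$, the map $\epsilon:M\to\F_2$ is onto.

Restriction to $\Omega_2$ maps $M$ into the group of maps on $\Omega_2$, modulo constants, for which $f(\omega)+f(-\omega)$ is constant. This group has order $4$. Now $\pi_*:J[2]\to E[2]$ is dual to the inclusion of $H_2$. So it is surjective, and its kernel consists of the $P$ such that $f_P$ is constant on $\Omega_2$. Hence $\pi_*$ factors as $J[2]\to M\to E[2]$, where the second arrow kills the maps that are constant on $\Omega_2$.

Let $\Gamma=\Gamma_{k(\mu_{8N})}$ and $\Gamma'=\Gamma_{k(\mu_{8N},\sqrt{17})}$. Since $k$ has odd degree, $\Gamma'$ has index $2$ in $\Gamma$. The three pairs $\Omega_i/\pm$ are split by $\sqrt{-34}$, $\sqrt{17}$ and $\sqrt{34}$. Thus $\Gamma'$ acts trivially on $\Omega/\pm$, and any $\sigma_0\in\Gamma\setminus\Gamma'$ exchanges the two elements of each pair.

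We first compute $M^\Gamma$. Let $f$ be a map whose class lies in $M^\Gamma$. Then $\sigma_0f-f$ is constant, so $\sigma_0^2f=f$ as maps. As $\sigma_0^2$ acts on $\Omega_2$ by $\omega\mapsto-\omega$, we get $\epsilon(f)=0$. The equality $\sigma_0f=f+1$ would force $f$ to take the value $1$ exactly three times on $\Omega/\pm$, which is excluded in $M_0$. So $M^\Gamma=M_0^\Gamma$ consists of the maps that are constant on each $\Omega_i$. This has two consequences. First, $M^\Gamma$ maps to zero in $E[2]$. Second, $M_0^\Gamma$ has dimension $2$, so $M_0$ is free over $\F_2[\Gamma/\Gamma']$ and $H^1(\Gamma/\Gamma',M_0)=0$.

An element $\sigma\in\Gamma'$ acts on each $\Omega_i$ either trivially or by $\omega\mapsto-\omega$. For $i=2,3$ this is because $\sigma$ fixes $\sqrt{-1}$. For $i=1$ it is because two distinct, non-opposite roots $\alpha$ have product $\pm7/\sqrt2$. Let $\nu(\sigma)\in M_0$ be the indicator function of the union of the $\Omega_i$ moved by $\sigma$. Then $\nu:\Gamma'\to M_0$ is a homomorphism, and $(\sigma-1)f=\epsilon(f)\nu(\sigma)$ for $f\in M$.

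Now let $\theta:\Gamma_k\to M$ be a cocycle coming from an element of $\Theta$. For $\sigma\in\Gamma$ we have $\theta(\sigma)\in(\sigma-1)M\subset M_0$. On $\Gamma'$, the map $\theta$ is thus a homomorphism with $\theta(\sigma)\in\{0,\nu(\sigma)\}$. A group is not the union of two proper subgroups, so $\theta=0$ or $\theta=\nu$ on $\Gamma'$. In the second case, subtract the coboundary of an $f$ with $\epsilon(f)=1$. Then $\theta|_\Gamma$ comes from $H^1(\Gamma/\Gamma',M_0)=0$. So the class of $\theta$ is inflated from $H^1(\Gamma_k/\Gamma,M^\Gamma)$, and its image in $H^1(k,E[2])$ is zero.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\begin{remark}
Since we worked with $\Pic^1_X$, Theorem~\ref{th:main} holds even for the sequence obtained from \eqref{eq:fund} by abelianizing the geometric fundamental group of $X$.
\end{remark}

\section{Totally ramified extensions}\label{sec:ram}

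Let $q\equiv1\bmod8$, $q\neq17$, be a prime modulo which $17$ is not a square and $2$ is not a fourth power. Then $T$ is the only point of order $2$ in $E(\F_q)$. It is not divisible by $2$ there, since its halves have abscissa $\pm\sqrt{17}$. So $\#E(\F_q)=2m_q$ with $m_q$ odd.

\begin{proposition}\label{prop:ram}
Let $K$ be a number field whose degree $n$ is prime to $m_q$ and which is totally ramified at $q$. Then the sequence \eqref{eq:fund} of $X$ does not split over $K$.
\end{proposition}

\begin{proof}
We use two results. The first is the $p$-adic section conjecture \cite{oai}: for a smooth, proper, geometrically connected curve of genus $\geq2$ over a finite extension of $\Q_p$, every section comes from a rational point. The second is that $E(\Q)=\{0,T\}$ \cite[X.6]{sil} and that the Tate--Shafarevich group of $E$ over $\Q$ is finite \cite{rubin}.

Let $\infty_\pm$ be the points at infinity of $C$. They are defined over $\Q(\sqrt2)$, and their difference has order $2$. Define $\psi:X\to E$ over $\Q$ by $P\mapsto2\pi(P)-\infty_+-\infty_-$. Suppose that \eqref{eq:fund} has a section over $K$. At each finite place $w$ it comes from a point $P_w\in X(K_w)$.

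Let $\ell$ be an odd prime. The image of the section under $\psi$ defines a class in $H^1(K,T_\ell E)$, whose localization at $w$ is the Kummer class of $\psi(P_w)$. Its corestriction to $\Q$ lies in $\varprojlim_j\Sel_{\ell^j}(E/\Q)=0$. So if $w$ is the place above $q$, the trace of $\psi(P_w)$ is divisible by all powers of $\ell$ in $E(\Q_q)$. This holds for every odd $\ell$, so the reduction of the trace has order a power of $2$.

That reduction is $n\psi(\overline P)$, where $\overline P\in X(\F_q)$ is the reduction of $P_w$. As $n$ is prime to $m_q$, the class $\pi(\overline P)-\infty_+$ lies in the Sylow $2$-subgroup of $E(\F_q)$, which has order $2$. Hence $\pi(\overline P)=\infty_\pm$. Then $\overline P$ satisfies $z=0$ and $x^4=2y^4$, which is impossible in $\F_q$.
\end{proof}

The prime $41$ satisfies our conditions and $\#E(\F_{41})=50$. This gives the last assertion of Theorem~\ref{th:ram}.

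For general $n$, let $n'$ be the largest divisor of $n$ prime to $34$. By Hecke's theorem on primes in residue classes, a set of primes $q$ of positive density are norms of Gaussian integers $\varpi$ with
\[
\varpi\equiv1+4i\bmod8,\qquad\varpi\equiv1\bmod n',\qquad\varpi\mapsto(2,3)\in\Z[i]/17\simeq\F_{17}\times\F_{17}.
\]
Then $q\equiv1\bmod 8$. Since $q\equiv6\bmod17$, the number $17$ is not a square modulo $q$. By Gauss's criterion $2$ is not a fourth power modulo $q$, because the imaginary part of $\varpi$ is even but not divisible by $8$.

As $E$ has complex multiplication by $\Z[i]$, we have $2m_q=|\zeta\varpi-1|^2$ for a unit $\zeta$. Necessarily $\zeta=\pm i$, since $m_q$ is odd. Modulo $n'$ we get $2m_q\equiv2$. Modulo $17$ the element $\zeta\varpi$ maps to $\pm(8,5)$, so $\zeta\varpi-1$ is invertible. Thus $m_q$ is prime to $n$, and Theorem~\ref{th:ram} follows from Proposition~\ref{prop:ram}.

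\begin{remark}
These results fall short of the section conjecture for $X$ over every number field, and we prove no analogue of Theorem~\ref{th:main} for non-abelian $G$. We also do not know whether Theorem~\ref{th:main} holds for $C$ when $G$ has an element of order $8$. In that case $\sqrt2\in k(\mu_N)$, so $[C]$ itself comes from $\Theta$ and (H) fails. Proposition~\ref{prop:theta} shows that this difficulty disappears on the Schinzel curve.
\end{remark}

\end{document}
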